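\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Zg}{Zg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\seq}{\subseteq}
\renewcommand{\phi}{\varphi}

\begin{document}

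\title[The Ziegler spectrum of a ring of holomorphic functions]{The Ziegler spectrum of the ring of holomorphic functions on a Stein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give the complete Cantor--Bendixson analysis of the Ziegler spectrum of the ring of holomorphic functions on a reduced Stein space, of any dimension and with arbitrary singularities.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{LPPT} L'Innocente, Point, Puninski and Toffalori, building on \cite{PT}, described the Ziegler spectrum of the ring $E$ of entire functions in one variable. They parametrized its points by triples $(U,I,J)$ consisting of an ultrafilter and two cuts, showed that the modules $E/(z-t)^kE$ are the isolated points and are dense, and found that inverting the nonzero polynomials leaves a perfect space. Gregory's transfer theorem \cite{Gre} carries this description over to every open Riemann surface. These results depend on the special form of pp-formulae over Pr\"ufer domains, which is lost once there is a second variable or a singular point. For some singular curves the Cohen--Macaulay part of the spectrum has been computed, see \cite{LP,Pun}.

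In this paper we treat the whole spectrum of the ring $A=\mO(X)$, where $X$ is an arbitrary reduced Stein space, for instance $\C^n$, a domain of holomorphy, or a singular curve. Our main result, Theorem \ref{main}, lists all points of $\Zg_A$ which have a Cantor--Bendixson rank. The points of rank $0$ are the finite dimensional indecomposable modules, and they are dense. The points of rank $1$ are the Pr\"ufer and adic modules at those points of $X$ near which $X$ is a smooth curve. No other point has a rank: the second derivative $\Zg''_A$ is perfect. So the first derivative is perfect exactly when $X$ has no one-dimensional component. (For $X=\C$ the arXiv version of \cite{LPPT} calls the perfect part the first derivative. The Pr\"ufer and adic modules survive the first step, so it is the second.)

We will also prove that the nonisolated points lying over $x\in X$ form an irreducible space whenever $\dim_xX\geq 2$. The theorem of \cite{LPPT} that no nontrivial interval of pp-formulae is a chain on the perfect part will be extended to all spaces without one-dimensional singular points; it fails at a node. For connected normal $X$ we will show that triples $(U,I,J)$, with $U$ now an ultrafilter of hypersurfaces, classify the points of a naturally defined closed subset, which is the whole spectrum in dimension one. We do not list the remaining points. In higher dimension $A$ maps onto $\C[z_1,z_2]/(z_1,z_2)^3$, so already the classification of finite dimensional modules is a wild problem \cite{Dro}.

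The role of quantifier elimination is played by Cartan's theorems, which reduce our questions to complete local rings, and by Auslander's almost split sequences \cite{Aus}. The use of the latter to isolate points is classical for Artin algebras, see \cite[Sect.~5.3]{Pre}. The main work here is to show that almost nothing becomes isolated at the next step. For this we study infinite paths of irreducible maps between modules of finite length. They occur only over Gorenstein rings of dimension one, where they run in tubes and a separate argument is needed.

\section{The ring of holomorphic functions}

Throughout, $X$ is a reduced Stein space and $A=\mO(X)$. For Stein spaces and Cartan's Theorems A and B we refer to \cite{GR}. For $x\in X$ let $\fm_x\seq A$ be the ideal of functions vanishing at $x$, and let $R_x$ be the completion of $\mO_{X,x}$. We call $x$ a \textbf{smooth curve point} if $R_x$ is a discrete valuation ring. Since $X$ is reduced, $R_x=\C$ if $\dim_xX=0$, and $R_x$ is Cohen--Macaulay if $\dim_xX=1$.

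\begin{fact}\label{stein}
1) The ideal $\fm_x$ is finitely generated, it generates the maximal ideal of $R_x$, and $A/\fm_x^k=R_x/\fm_x^kR_x$ for all $k$.

2) Each homomorphism of $\C$-algebras $A\to\C$ is evaluation at a point.

3) An infinite closed analytic subset of $X$ contains an infinite closed discrete set, and each function on a closed discrete set extends to an element of $A$.
\end{fact}

Parts 1) and 3) are standard. Part 2) can be found in \cite{For} for $X$ of finite dimension and in \cite{Ben} in general. It follows that the finite dimensional indecomposable $A$-modules are exactly the indecomposable $R_x$-modules of finite length, $x\in X$.

\begin{lemma}\label{linear}
Let $\Theta:A^p\to A^q$ be a matrix and $b\in A^q$. There is a coherent ideal sheaf $\mI$ with $\mI(X)=\{s\in A\mid sb\in\Theta A^p\}$, whose zero set consists of those $x$ for which $\Theta y=b$ is unsolvable in $A/\fm_x^k$ for some $k$. At any other point some $s\in\mI(X)$ does not vanish.
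\end{lemma}
\begin{proof}
Let $\mI$ be the annihilator of the class of $b$ in $\mO^q/\Theta\mO^p$. The three assertions follow from Theorem B, Krull's intersection theorem and Theorem A respectively.
\end{proof}

In particular, if $f,g\in A$ and $g$ divides $f$ in $\mO_{X,x}$, then it does so in $A_{\fm_x}$. Hence at a smooth curve point $A_{\fm_x}$ is a discrete valuation ring with completion $R_x$.

Suppose for the rest of this section that $X$ is connected, normal and of positive dimension. Let $Q$ be the quotient field of $A$. An ultrafilter $U$ on the set of irreducible closed hypersurfaces of $X$ is \textbf{admissible} if it contains a locally finite family $D$. It gives a valuation $\nu_U(f)=(\ord_Hf)_{H\in D}/U$ of $Q$ with values in $\Z^D/U$. Let $V_U$ be its valuation ring, and let $P_U=\{f\in A\mid\nu_U(f)>0\}$.

\begin{lemma}\label{val}
1) If the zero set of a coherent ideal $\mI$ contains no member of a locally finite family $D\in U$, then $\mI(X)\not\seq P_U$.

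2) Given a locally finite family $D$ and $m_H\in\N$, there is $f\in A$ with $\ord_Hf=m_H$ for all $H\in D$.

3) $V_U=A_{P_U}$, and its value group is $\Z^D/U$.
\end{lemma}
\begin{proof}
On each $H\in D$ choose a point $p_H$ which is smooth on both $X$ and $H$ and lies on no other member of $D$. These points form a closed discrete set. In 1) we may take them outside the zero set of $\mI$, and in 2) we let $\mI$ be the locally finite product of the ideals $\mI_H^{m_H}$. In both cases the stalks $\mI_{p_H}$ are principal, and Theorem B gives a global section generating all of them. This proves 1) and 2).

If $\nu_U(f/g)\geq 0$, then 1) applies to the sheaf $(g:f)$ and yields $s\notin P_U$ with $sf\in gA$. So $V_U=A_{P_U}$, and the value group is given by 2).
\end{proof}

\section{Modules over complete local rings}\label{S-local}

In this section $(R,\fm)$ is a complete noetherian local commutative $\C$-algebra of positive dimension with residue field $\C$. It need not be reduced. We write $M^\vee$ for the Matlis dual of $M$ and $\Tr$ for the transpose, computed from a minimal presentation. For finitely generated $M$ let $T(M)$ be its largest submodule of finite length. The Krull--Schmidt theorem holds for finitely generated and for artinian modules. The letters $G$ and $H$, possibly decorated, now denote indecomposable modules of finite length.

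\begin{fact}\label{ar}(see \cite[Ch.~II]{Aus})
For each $G$ there are almost split sequences in the category of all $R$-modules
$$
0\to G\to B^+(G)\to\tau^-G\to 0,\qquad 0\to\tau G\to B^-(G)\to G\to 0,
$$
where $\tau^-G=\Tr(G^\vee)$ is finitely generated and $\tau G=(\Tr G)^\vee$ is artinian. The dual of the first sequence is the second sequence for $G^\vee$.
\end{fact}

We use the usual consequences, see \cite[Ch.~V]{ARS}. An irreducible map $G\to G'$ exists iff $G'$ is a summand of $B^+(G)$, iff $G$ is a summand of $B^-(G')$. In this case $\tau^-G$ is a summand of $B^+(G')$, $\tau G'$ is a summand of $B^-(G)$, and there is an irreducible map $G'^\vee\to G^\vee$. An irreducible map is a proper monomorphism or a proper epimorphism.

An \textbf{infinite path} is a sequence of irreducible maps $G_0\to G_1\to\cdots$ all of whose finite compositions are nonzero. By the Harada--Sai lemma, the lengths of the $G_i$ are then unbounded.

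\subsection{Dimension at least two}

Let $\dim R\geq 2$. Fix a prime $\fp$ with $\dim R/\fp\geq 2$ and let $S$ be the normalization of $R/\fp$. It is a local domain of depth at least $2$, finite over $R$.

\begin{lemma}\label{noarrow}
There is no irreducible map $G\to G'$. Thus $B^+(G)$ has no nonzero summand of finite length.
\end{lemma}
\begin{proof}
The module $P=\tau^-G$ is the cokernel of a matrix $R^q\to R^p$ whose transpose presents a module of finite length. This matrix is therefore injective over $S$. From $0\to S^q\to S^p\to P\otimes S\to 0$ we see that $P\otimes S$ has no nonzero submodule of finite length. So $T(P)$ maps to zero in $P\otimes S$, hence in its quotient $P/\fm P$. That is, $T(P)\seq\fm P$.

If $B^+(G)=G'\oplus B'$, then $G'$ maps into $\fm P$, and $B'\to P$ is onto by Nakayama's lemma. Hence $G\to G'$ is onto, and $G'$ is shorter than $G$. The same argument for $G'^\vee\to G^\vee$ shows that $G$ is shorter than $G'$, a contradiction.
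\end{proof}

Call a nonzero finitely generated module $B$ \textbf{good} if it has no nonzero summand of finite length and $B/T(B)$ is a torsion-free $R/\fp$-module. Finite direct sums of good modules are good.

\begin{lemma}\label{good}
Each nonisomorphism $u:G\to H$ factors through a good module.
\end{lemma}
\begin{proof}
Choose $k$ such that $\fm^k$ annihilates $G$ and $H$, and put $R'=R/(\fp\cap\fm^k)$. Then $u$ factors through the module $B=B^+(G)$ computed over $R'$. As $\dim R'\geq 2$, this module has no nonzero summand of finite length. The ideal $\fp R'$ has finite length, so $\fp B\seq T(B)$. At each nonmaximal prime, $R'$ agrees with $R/\fp$, and $B$ agrees with $\Tr(G^\vee)$, which is free there. Thus $\fp$ is the only associated prime of $B/T(B)$.
\end{proof}

The next lemma glues the summands of a good module by relations which lie arbitrarily deep.

\begin{lemma}\label{glue}
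Let $B$ be good and $k\geq 1$. There is a submodule $L\seq\fm^kB$ such that $M=B/L$ is indecomposable, $T(B)$ maps isomorphically onto $T(M)$, and $M/T(M)$ is isomorphic to a nonzero $R$-submodule of $S$.
\end{lemma}
\begin{proof}
Put $T=T(B)$ and embed $\bar B=B/T$ in some $S^n$. By the Artin--Rees lemma we may increase $k$ so that $\fm^kB\cap T=0$, and then find $l$ with $\bar B\cap\fm^lS^n\seq\fm^k\bar B$. Take an $S$-regular sequence $a,b\in\fm^lS$ and define
$$
\pi:S^n\to S,\qquad \pi(s_0,\dots,s_{n-1})=\sum_j s_ja^jb^{n-1-j}.
$$
Regular sequences are quasi-regular \cite[Thm.~16.2]{Mat}, so $\ker\pi\seq(a,b)S^n$. Hence $\bar B\cap\ker\pi\seq\fm^k\bar B$; in particular $J=\pi(\bar B)\neq 0$. Let $L\seq\fm^kB$ correspond to $\bar B\cap\ker\pi$ under the isomorphism $\fm^kB\cong\fm^k\bar B$. We obtain an exact sequence $0\to T\to M\to J\to 0$.

Since $J$ is torsion-free of rank one over $R/\fp$, it is indecomposable and $T(M)=T$. So in any decomposition $M=M'\oplus M''$ one summand, say $M''$, lies in $T$. The projection $B\to M\to M''$ then splits the inclusion $M''\seq T\seq B$, whence $M''=0$.
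\end{proof}

\subsection{Dimension one}

Now let $R$ be Cohen--Macaulay of dimension one and of type $t=\dim\Ext^1(\C,R)$, so that $R$ is Gorenstein iff $t=1$. Put $b(M)=\dim M/\fm M$ and $\mu(M)=\dim\Hom(\C,M)$. Duality interchanges these numbers. Call $G$ \textbf{square} if it has a minimal resolution $0\to R^b\to R^b\to G\to 0$, and \textbf{cosquare} if $G^\vee$ is square.

\begin{lemma}\label{count}
1) $b(\tau G)=t\,b(G)$ and $T(\tau^-G)\cong\Hom(G^\vee,H^1_\fm(R))$.

2) $G$ is square iff $\tau G$ has finite length, and then $\mu(G)=t\,b(G)$. Dually, $G$ is cosquare iff $\tau^-G$ has finite length, and then $b(G)=t\,\mu(G)$.

3) If $G\to G'$ is irreducible and $G$ is not cosquare, then $G'$ is a summand of $T(\tau^-G)$.
\end{lemma}
\begin{proof}
Let $R^p\to R^b\to G\to 0$ be a minimal presentation. As $\Hom(G,R)=0$, we have an exact sequence $0\to R^b\to R^p\to\Tr G\to 0$ whose matrix has entries in $\fm$. The long exact sequences give
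$$
\Hom(\C,\Tr G)\cong\Ext^1(\C,R)^b,\qquad T(\Tr G)\cong\Hom(G,H^1_\fm(R)),
$$
and 1) follows. The module $\Tr G$ has finite length iff $p=b$. In this case the presentation matrix is invertible over the total ring of fractions, hence injective over $R$, and the same computation gives $\mu(G)=tb$. This proves 2).

In 3) the irreducible map $G'\to\tau^-G$ factors through the proper submodule $T(\tau^-G)$, so $G'\to T(\tau^-G)$ is a split monomorphism.
\end{proof}

\begin{prop}\label{nongor}
If $R$ is not Gorenstein, then there is no infinite path.
\end{prop}
\begin{proof}
Let $G_0\to G_1\to\cdots$ be one. Since $t\geq 2$, no module is both square and cosquare. If $G_{i-1}\cong\tau G_{i+1}$, then $G_{i-1}$ is cosquare and $G_{i+1}$ is square. All later $G_j$ are then square, because $\tau G_{j+1}$ is a summand of $B^-(G_j)$. So this coincidence occurs only finitely often, and by dropping some terms we may assume that it never occurs.

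Then $G_{i-1}\oplus\tau G_{i+1}$ is a summand of $B^-(G_i)$. Writing $b_i=b(G_i)$, we get $b_{i-1}+tb_{i+1}\leq tb_i+b_i$, that is,
$$
t\,(b_{i+1}-b_i)\leq b_i-b_{i-1}.
$$
As $t\geq 2$, the positive integers $b_i$ are eventually nonincreasing, hence eventually constant.

Suppose that some $G_i$ is not cosquare. Then no $G_j$ with $j\geq i$ is cosquare, because $\tau^-G_j$ is a summand of $B^+(G_{j+1})$. By parts 1) and 3) of Lemma \ref{count}, the annihilator of $G_j$ annihilates $G_{j+1}$. Since the $b_j$ are bounded, so are the lengths, a contradiction.

Thus all $G_i$ are cosquare, and $\mu(G_i)=b_i/t$ is eventually constant. The lengths being unbounded, we find a monomorphism $G_i\to G_{i+1}$ in the path with $\mu(G_i)=\mu(G_{i+1})$. Take $G_i\subset Y\seq G_{i+1}$ with $Y/G_i$ simple. If $Y\neq G_{i+1}$, then irreducibility gives $Y\cong G_i\oplus\C$, which increases the socle. So $G_{i+1}/G_i\cong\C$. In the dual sequence $0\to\C\to G_{i+1}^\vee\to G_i^\vee\to 0$ the last two terms have finite projective dimension. Hence so has $\C$, and $R$ is regular, a contradiction.
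\end{proof}

Recall that a \textbf{homogeneous tube} consists of indecomposable modules $G[1],G[2],\dots$ of finite length with almost split sequences
\begin{equation}\label{tube}
0\to G[n]\xrightarrow{(i_n,\,p_n)}G[n+1]\oplus G[n-1]\xrightarrow{(p_{n+1},\,-i_{n-1})}G[n]\to 0,
\end{equation}
where $G[0]=0$. The $i_n$ are injective and the $p_n$ are surjective. The maps can be chosen in this compatible way by induction. Indeed, the sequences for $j<n$ show successively that each map $G[j]\to G[n]$ factors through $i_j$. So any irreducible map $G[n-1]\to G[n]$ is $i_{n-1}$ followed by an automorphism, which we absorb into the last term of the $n$-th sequence.

\begin{prop}\label{gor}
Let $R$ be Gorenstein but not a discrete valuation ring. Then each infinite path lies in a homogeneous tube, and this tube is annihilated by a power of $\fm$.
\end{prop}
\begin{proof}
Here $H^1_\fm(R)$ is the injective hull of $\C$, so $T(\tau^-G)\cong G$. Suppose that there is an irreducible map $G\to G'$. If $G$ were not cosquare, Lemma \ref{count} would give $G'\cong G$, which is impossible. Hence $\tau^-G\cong G$. Then $B^+(G)\cong B^-(G)$ has finite length, and each of its indecomposable summands has an irreducible map to $G$. By induction, the whole Auslander--Reiten component of $G$ consists of square modules fixed by $\tau$.

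Let $R^\sharp=(R:\fm)$ in the total ring of fractions. As $\fm$ is not invertible, $R^\sharp=(\fm:\fm)$ is a ring, and $R^\sharp/R\cong\C$. Let $H$ belong to the component. Since $H$ is square, $\Tor_1(H,R^\sharp)=0$, and we have an exact sequence
$$
0\to\Tor_1(H,\C)\to H\to H\otimes R^\sharp .
$$
The last map is not injective, so it factors through $B^+(H)$. Therefore the almost split sequence splits after tensoring with $R^\sharp$, and $B^+(H)\otimes R^\sharp\cong(H\otimes R^\sharp)^2$. If $\fm^kG=0$, it follows that $\fm^k$ annihilates $H\otimes R^\sharp$, and hence $\fm^{k+1}$ annihilates $H$, for all $H$ in the component.

So an infinite path lies in an infinite component of the Auslander--Reiten quiver of the Artin algebra $R/\fm^{k+1}$ on which $\tau$ is the identity. Such a component is a homogeneous tube by \cite{HPR}.
\end{proof}

\section{Model theory of modules}

We recall what we need from \cite{Pre} and \cite{Zie}. A \textbf{pair} $F=\phi/\psi$ consists of pp-formulae such that $\psi$ implies $\phi$; there is one free variable $v$ unless we say otherwise. The functor $F(N)=\phi(N)/\psi(N)$ commutes with direct sums and direct limits, and $F$ is \textbf{open} on $N$ if $F(N)\neq 0$. The formula $\phi$ has a \textbf{free realization} $(K,c)$: the module $K$ is finitely presented, and $\phi(N)$ is the set of images of $c\in K$ under maps $K\to N$.

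The points of the \textbf{Ziegler spectrum} are the indecomposable pure injective modules. The set $(F)$ of points on which $F$ is open is compact and open, for any number of variables, and pairs in one variable give a basis. Points of finite endolength are closed. If $F$ is open on a module $M$, then it is open on a point in the closure of $M$, that is, a point on which each pair closed on $M$ is closed.

The endomorphism ring of a point $N$ is local. Hence, over a commutative ring, the scalars which do not act bijectively on $N$ form a prime ideal $P(N)$. The condition $f\in P(N)$ is open, and the points with $P(N)\seq P$ form the Ziegler spectrum of the localization at $P$.

The following is a form of Auslander's construction of simple functors.

\begin{lemma}\label{summand}
Let $G$ be a finite dimensional indecomposable module over a commutative $\C$-algebra, such that $G$ and $G^*=\Hom_\C(G,\C)$ are finitely presented. There is a pair, in several variables, which is open on a module $N$ iff $G$ is a summand of $N$.
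\end{lemma}
\begin{proof}
Take a basis $\bar g$ of $G$ and the dual basis $\bar g^*$. Let $\phi(\bar v)$ be freely realized by $\bar g$. Let $\psi$ add to $\phi$ the condition $\sum g_i^*\otimes v_i=0$ in $G^*\otimes N$, which is pp because $G^*$ is finitely presented. The $\C$-dual of $G^*\otimes N$ is $\Hom(N,G)$, and for $f:G\to N$ a map $h:N\to G$ takes on $\sum g_i^*\otimes f(g_i)$ the value $\operatorname{trace}(hf)$. This is nonzero iff $hf$ is invertible. So $f(\bar g)\notin\psi(N)$ iff $f$ is a split monomorphism.
\end{proof}

\subsection{Pairs over a complete local ring}

Let $R$ be as in Section \ref{S-local}. A pair over $R$ is \textbf{large} if it is open on infinitely many nonisomorphic indecomposable modules of finite length. A module is \textbf{bounded} if a power of $\fm$ annihilates it.

\begin{lemma}\label{radical}
If $F$ is large, then there are $G\not\cong H$ and $u:G\to H$ with $F(u)\neq 0$.
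\end{lemma}
\begin{proof}
Let $(K,c)$ freely realize $\phi$, where $K$ has $n$ generators. Choose $n+1$ nonisomorphic modules $H$ with $F(H)\neq 0$, and let $\fm^k$ annihilate them all. Since $K/\fm^kK$ has at most $n$ indecomposable summands, one of these $H$ is not among them. Some map $K/\fm^kK\to H$ takes $c$ outside $\psi(H)$, and its restriction to a suitable summand is the required $u$.
\end{proof}

\begin{prop}\label{two}
Let $\dim R\geq 2$.

1) Any finitely many large pairs are open on a common finitely generated indecomposable module of infinite length.

2) If $F$ is large, then there is a finitely generated indecomposable module $M$ of infinite length such that $F(M)$ is not uniserial over $\End M$.
\end{prop}
\begin{proof}
1) For each pair $F_j$ take $u_j:G_j\to H_j$ as in Lemma \ref{radical}, and factor it through a good module $B_j$. Apply Lemma \ref{glue} to $B=\bigoplus B_j$, with $\fm^k$ annihilating all $H_j$. Each $u_j$ factors through the resulting module $M$, so $F_j(M)\neq 0$.

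2) In the same way we find a good module $B_1$, a map $\beta:B_1\to H$ and $w\in F(T_1)$, where $T_1=T(B_1)$, such that $\beta w\neq 0$ in $F(H)$. The radical $\fr_1$ of $\End T_1$ is nilpotent, so replacing $w$ by a multiple we may assume that $\beta(\fr_1w)=0$. Let $S$ have $n$ generators over $R$ and take $d>n$. Apply Lemma \ref{glue} to $B_1^d$, with $\fm^kH=0$. We obtain $M$ with $T=T(M)=T_1^d$, and $\beta^d$ factors through $M$.

Let $Y$ be the image of $((\End T_1)w)^d$ in $F(M)$, modulo the image of $(\fr_1w)^d$. Endomorphisms of $M$ preserve $T$, so $Y$ is a finite dimensional subquotient of the $\End M$-module $F(M)$. Mapping it to $F(H)^d$ we see that $\dim Y\geq d$.

The restrictions to $T$ of maps $M\to T$ form a one-sided ideal of $\End T$. It contains no nonzero idempotent, because $M$ has no nonzero summand of finite length. So it lies in the radical, and maps $M\to T$ annihilate $Y$. Likewise $\fm Y=0$. Thus $\End M$ acts on $Y$ through its image in $\End(M/T)\seq S$. Each element of $S$ satisfies a monic equation of degree $n$ over $R$. Hence the image $\Omega$ of $\End M$ in $\End_\C Y$ is commutative, and its elements have degree at most $n$ over $\C$. If $Y$ were uniserial, then $Y\cong\Omega\cong\C[y]/(y^{\dim Y})$, which contradicts $\dim Y>n$.
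\end{proof}

We come to the main local result.

\begin{theorem}\label{local}
Suppose that $\dim R\geq 2$, or that $R$ is Cohen--Macaulay of dimension one and not a discrete valuation ring. Then each large pair $F$ is open on indecomposable pure injective modules $N_1$, $N_2$ of infinite length such that

1) $N_1$ is finitely generated, or else is bounded, has countable dimension and has the d.c.c.\ on definable subgroups;

2) $N_2$ is artinian, or else is bounded and has the a.c.c.\ on definable subgroups.

Moreover $N_1\not\cong N_2$.
\end{theorem}
\begin{proof}
Finitely generated and artinian modules are pure injective, being Matlis duals.

1) If $\dim R\geq 2$ we use Proposition \ref{two}. So let $\dim R=1$, and assume that $F$ is closed on all finitely generated indecomposable modules of infinite length. For each $G$ fix the map $G\to B^+(G)$ and a decomposition of $B^+(G)$ into indecomposables, using \eqref{tube} on homogeneous tubes.

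We build a finitely branching forest whose nodes are pairs $(G,w)$ with $0\neq w\in F(G)$. Decompose the free realization $(K,c)$ of $\phi$ into indecomposables. The roots are the nonzero components of the class of $c$ in $F(K)$. The children of $(G,w)$ are the nonzero components of the image of $w$ in $F(B^+(G))$. By our assumption all modules which occur have finite length.

Suppose that the forest is finite, and choose $H$ with $F(H)\neq 0$ which does not occur in it. There is a root $(G,w)$ and a map $G\to H$ which does not kill $w$. This map factors through $B^+(G)$, so some child has the same property, and so on forever. This is a contradiction. By K\"onig's lemma there is an infinite path $G_0\to G_1\to\cdots$, made of the fixed maps, and $w\in F(G_0)$ with nonzero image in each $F(G_j)$.

By Propositions \ref{nongor} and \ref{gor} the path lies in a homogeneous tube annihilated by a power of $\fm$. Say $G_0=G[n]$. The relations $p_{j+1}i_j=i_{j-1}p_j$ allow us to perform all the maps $p$ first, so a composition which starts at $G[n]$ and involves $n$ of them is zero. Hence the path eventually consists of maps $i_j$, and $F$ is open on their direct limit $G[\infty]$.

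This module is bounded and of countable dimension. As in \cite{Kra}, the maps $p_j$ define a locally nilpotent endomorphism $\varepsilon$ of $G[\infty]$ with kernel $G[1]$. Thus $G[\infty]$ is artinian over $\C[\varepsilon]$ and has the d.c.c.\ on definable subgroups. It is therefore a direct sum of indecomposable pure injective modules. None of them has finite length, since it would be a summand of $G[j]$ for all large $j$. We take for $N_1$ a summand on which $F$ is open.

2) We use elementary duality \cite[Sect.~1.3]{Pre}. For any module $M$, the dual pair $DF$ is open on $M$ iff $F$ is open on $M^\vee$, and the lattices of definable subgroups of $M$ and $M^\vee$ are anti-isomorphic. So $DF$ is large; let $N$ be the module which 1) provides for it. If $N$ is finitely generated, put $N_2=N^\vee$.

Otherwise $N^\vee$ is bounded and has the a.c.c. Let $N_2$ be a point in the closure of $N^\vee$ on which $F$ is open. It inherits both properties. If it had finite length, then by Lemma \ref{summand} it would be a summand of $N^\vee$, and $N_2^\vee$ would be a summand of $N^{\vee\vee}$. The same pairs are open on $N$ and $N^{\vee\vee}$, so $N_2^\vee$ would be a summand of $N$, which is absurd.

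Finally suppose that $N_1\cong N_2$. A module of infinite length has at most one of the properties of being finitely generated, artinian or bounded. So $N_1$ has countable dimension and both chain conditions, hence finite length over $\End N_1$. Its composition factors are copies of the residue division algebra of $\End N_1$. A division algebra of countable dimension over $\C$ is $\C$, by Amitsur's argument \cite{Ami}. Thus $N_1$ is finite dimensional, a contradiction.
\end{proof}

\subsection{Pairs over the ring of holomorphic functions}

We return to $A=\mO(X)$. The indecomposable $R_x$-modules of finite length are points of $\Zg_A$, which we call the \textbf{finite points} at $x$. For a pair $F=\phi/\psi$ over $A$, its \textbf{support} $\supp F$ is the set of $x\in X$ such that $F$ is open on some finite point at $x$. Let $\fa(F)$ be the ideal of those $s\in A$ for which $\phi(v)$ implies $\psi(vs)$.

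\begin{lemma}\label{support}
The ideal $\fa(F)$ consists of the global sections of a coherent ideal sheaf with zero set $\supp F$. If $N\in(F)$, then $\fa(F)\seq P(N)$.
\end{lemma}
\begin{proof}
If $s\in\fa(F)$ acts bijectively on $N$, then $\phi(N)=\phi(N)s\seq\psi(N)$. This proves the second claim.

Let $(K,c)$ freely realize $\phi$, so that $s\in\fa(F)$ iff $cs\in\psi(K)$. Using a presentation of $K$ we find $\Theta$ and $b$ such that, for each commutative $A$-algebra $A'$ and $s\in A'$, the condition $c\otimes s\in\psi(K\otimes A')$ says that $\Theta y=sb$ is solvable in $A'$. Take $\mI$ from Lemma \ref{linear}; then $\mI(X)=\fa(F)$. If $x$ is a zero of $\mI$, then $F$ is open on some $K/\fm_x^kK$, hence on one of its indecomposable summands. Otherwise $\fa(F)\not\seq\fm_x$, so $F$ is closed on all finite points at $x$.
\end{proof}

We can now extend the classification by triples from \cite{LPPT} to any dimension. Recall from \cite[Sect.~5]{Zie} (see also \cite[Sect.~4]{PT}) that the points over a valuation domain correspond to pairs $(I,J)$ of proper ideals, modulo the equivalence generated by the \textbf{shifts} $(I,J)\mapsto((I:a),Ja)$, $a\notin I$. The pair $(0,0)$ gives the quotient field. By Lemma \ref{val}, the nonzero proper ideals of $V_U$ are the cuts on $\N^D/U$.

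\begin{theorem}\label{points}
Let $X$ be connected, normal and of positive dimension. The points of $\Zg_A$ which lie in no set $(F)$ with support of codimension at least $2$ are exactly the points defined over the rings $V_U$. Apart from $Q$, they correspond bijectively to the triples $(U,I,J)$ taken up to shifts, where $U$ is an admissible ultrafilter and $I,J$ are proper ideals of $V_U$, not both zero. If $\dim X=1$, these are all points of $\Zg_A$.
\end{theorem}
\begin{proof}
If $\supp F$ has codimension at least $2$, then $\fa(F)\not\seq P_U$ by Lemma \ref{val}. So $(F)$ contains no point over $V_U=A_{P_U}$.

Conversely, let $N$ lie in no such set. We claim that any nonzero $f_1,\dots,f_r\in P(N)$ vanish on a common hypersurface. Suppose not. For each $\phi$ the ideal $\fa$ of the pair $\bigwedge_i\phi(vf_i)$ over $\phi(v)$ contains all $f_i$, so this pair is closed on $N$. Hence, for $0\neq n\in N$, the element $(nf_1,\dots,nf_r)$ of the module $N^r$ has the same pp-type as $n$. By pure injectivity some map $N^r\to N$ takes it to $n$. Thus $n$ is fixed by an endomorphism $\sum\alpha_if_i$, which lies in the radical of $\End N$. This contradiction proves the claim.

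So the locally finite families $D_f=\{H\mid\ord_Hf>0\}$, for $0\neq f\in P(N)$, belong to a common admissible ultrafilter $U$, and $P(N)\seq P_U$.

If $N\neq Q$, then $U$ is unique. Indeed, let $0\neq f\in P(N)\seq P_U\cap P_{U'}$ with $U\neq U'$, and split $D_f$ into $D_1\in U$ and $D_2\in U'$. Choose $g_j\in A$ with the same orders as $f$ on $D_j$ and order zero on the rest of $D_f$. By normality $f$ divides $g_1g_2$, so $g_1$ or $g_2$ lies in $P(N)$. But $g_1\notin P_{U'}$ and $g_2\notin P_U$, a contradiction. The description by triples follows.

If $\dim X=1$, a support of codimension at least $2$ is empty. Then $\fa(F)=A$ and $(F)$ is empty.
\end{proof}

\section{The Ziegler spectrum}

Again $X$ is any reduced Stein space. For $x\in X$ put
$$
Z_x=\{N\in\Zg_A\mid P(N)=\fm_x\}.
$$
These sets are pairwise disjoint, and they are open because $\fm_x$ is a finitely generated maximal ideal.

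Let $N$ be an indecomposable pure injective $R_x$-module which is finitely generated, artinian or bounded. It is pure injective over $A$. It is $\fm_x$-adically separated or $\fm_x$-torsion, so by Fact \ref{stein} its $A$-endomorphisms are $R_x$-linear. Hence $N$ is a point of $Z_x$. Among modules of infinite length the three kinds remain distinct over $A$: the first is not $\fm_x$-torsion, and the second is $\fm_x$-torsion but not bounded. Also $A$-linear maps between bounded modules are $R_x$-linear. Thus the modules $N_1,N_2$ of Theorem \ref{local} give different points of $Z_x$.

\begin{prop}\label{isol}
The finite points are exactly the isolated points of $\Zg_A$, and they are dense. An open set containing a nonisolated point contains infinitely many of them.
\end{prop}
\begin{proof}
A finite point and its dual are finitely presented by Fact \ref{stein}, so finite points are isolated by Lemma \ref{summand}. If $(F)$ contains no finite point, then $\fa(F)=A$ by Lemma \ref{support}, and $(F)$ is empty. So finite points are dense, and there are no other isolated points. The last claim follows because finite points are closed.
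\end{proof}

\begin{lemma}\label{split}
1) If $\supp F$ is finite, then $(F)\seq\bigcup_xZ_x$.

2) If $\supp F$ is infinite, then there are formulae $\psi_0,\psi_1$ between $\psi$ and $\phi$ such that $\psi_0+\psi_1=\phi$, the sets $(\phi/\psi_0)$ and $(\phi/\psi_1)$ are disjoint, and each of them has a point outside $\bigcup_xZ_x$.
\end{lemma}
\begin{proof}
1) By Lemma \ref{support} and the Nullstellensatz, $\fa(F)$ contains a finite product of ideals $\fm_x$. For $N\in(F)$ the prime ideal $P(N)$ contains one of them.

2) By Fact \ref{stein} some $e\in A$ takes each of the values $0$ and $1$ at infinitely many points of $\supp F$. For $j=0,1$ let $\psi_j$ define the subgroup $\psi(N)+\phi(N)(e-j)$. Clearly $\psi_0+\psi_1=\phi$. On a finite point at $x$ the function $e-j$ acts nilpotently if $e(x)=j$, and bijectively otherwise. So the support of $\phi/\psi_j$ is $\supp F\cap e^{-1}(j)$. The two open sets share no finite point, hence are disjoint by density. Each is compact and meets infinitely many of the disjoint open sets $Z_x$, so it is not covered by them.
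\end{proof}

Let $\Zg'_A$ and $\Zg''_A$ be the first and second Cantor--Bendixson derivatives, and put $Z'_x=Z_x\cap\Zg'_A$.

\begin{theorem}\label{main}
Let $X$ be a reduced Stein space and $A=\mO(X)$.

1) The points of $\Zg_A$ of Cantor--Bendixson rank $0$ are the finite dimensional indecomposable modules. They form a dense set.

2) The points of rank $1$ are the adic modules $R_x$ and the Pr\"ufer modules $R_x^\vee$, where $x$ runs over the smooth curve points of $X$.

3) The space $\Zg''_A$ has no isolated points, and it is nonempty if $X$ is infinite.

In particular, $\Zg'_A$ has no isolated points iff $X$ has no irreducible component of dimension one.
\end{theorem}
\begin{proof}
Part 1) is Proposition \ref{isol}.

2) Let $x$ be a smooth curve point, with local parameter $z\in A$. By the classification of points over the discrete valuation ring $A_{\fm_x}$ we have $Z'_x=\{R_x,R_x^\vee\}$. This set is open in $\Zg'_A$. Within it, $v=v$ over $z\mid v$ isolates the first point, and $vz=0$ over $v=0$ isolates the second. So both have rank $1$.

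Conversely, suppose that $(F)\cap\Zg'_A=\{N\}$. By Lemma \ref{split} the support of $F$ is finite, and $N\in Z_x$ for some $x$. The open set $(F)\cap Z_x$ contains infinitely many finite points, so $F$ is large over $R_x$. In particular $R_x\neq\C$. If $x$ were not a smooth curve point, Theorem \ref{local} would give two different points of $(F)\cap\Zg'_A$. So $x$ is a smooth curve point and $N$ is on our list.

3) By 1) and 2), all points outside $\bigcup_xZ_x$ lie in $\Zg''_A$. If $X$ is infinite, such points exist by Lemma \ref{split} applied to $v=v$ over $v=0$. Suppose that $(F)\cap\Zg''_A=\{N\}$. As before, the support of $F$ is finite and $N\in Z_x$ for some $x$. This $x$ is not a smooth curve point, so $Z'_x\seq\Zg''_A$ by 2). Then $(F)\cap Z_x$ isolates $N$ already in $\Zg'_A$, a contradiction.
\end{proof}

For instance, over the ring of entire functions in $n\geq 2$ variables only finite dimensional modules have a rank. The fibers of the first derivative are then as far from discrete as possible.

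\begin{theorem}\label{irred}
If $\dim_xX\geq 2$, then $Z'_x$ is an irreducible topological space.
\end{theorem}
\begin{proof}
It contains $R_x$, so it is nonempty. If $(F_1)$ and $(F_2)$ meet $Z'_x$, then both pairs are large over $R_x$. By Proposition \ref{two} they are open on a common point of $Z'_x$.
\end{proof}

Finally we consider the lattice of pp-formulae of $\Zg''_A$, in which two formulae are identified if they agree on all points of this set.

\begin{theorem}\label{chain}
Suppose that each $x$ with $\dim_xX=1$ is smooth, for instance that $X$ is normal. Then no nontrivial interval in the lattice of pp-formulae of $\Zg''_A$ is a chain.
\end{theorem}
\begin{proof}
Let $F=\phi/\psi$ be open on a point of $\Zg''_A$. If $\supp F$ is infinite, then the formulae $\psi_0,\psi_1$ of Lemma \ref{split} are strictly below $\phi$ in this lattice and have sum $\phi$. So they are incomparable.

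Otherwise $(F)$ meets some $Z'_x$ with $\dim_xX\geq 2$, and $F$ is large over $R_x$. Take $M\in Z'_x\seq\Zg''_A$ from part 2) of Proposition \ref{two}. Suppose that the subgroups between $\psi(M)$ and $\phi(M)$ definable over $A$ form a chain, and let $m_1,m_2\in\phi(M)$. We may assume that each member of the chain containing $m_2$ contains $m_1$. Then $m_1\in\chi(M)+\psi(M)$ for each $\chi$ in the pp-type of $m_2$. By pure injectivity some element of $m_1+\psi(M)$ satisfies this whole type, and is therefore the image of $m_2$ under an endomorphism. So $F(M)$ is uniserial over $\End M$, a contradiction.
\end{proof}

\begin{remark}
The hypothesis cannot be omitted. Let $X=\{z_1z_2=0\}\seq\C^2$, and let $F$ be the pair $vz_2=0$ over $z_1\mid v$, which is supported at the origin. Over each string algebra $A/\fm_0^k$ this pair is closed on band modules and detects the ends of strings on one side, and the corresponding interval is a chain, see \cite{PP}. Incomparability of two formulae over $A$ is witnessed by finite points, so the interval is a chain over $A$ as well. It is nontrivial on $\C[[z_1]]$, which lies in $\Zg''_A$ by Theorem \ref{main}.
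\end{remark}

The proof of Theorem \ref{main} uses reducedness only to know that the local rings of dimension zero are fields and those of dimension one are Cohen--Macaulay. Some restriction is needed, since the spectrum of $\C[z_1,z_2]/(z_1,z_2)^2$ has a point of rank $2$. We do not know how much more can happen.

\begin{ques}
Let $X$ be a Stein space, not necessarily reduced. Is the third Cantor--Bendixson derivative of $\Zg_{\mO(X)}$ always without isolated points?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ami} S.~A. Amitsur, Algebras over infinite fields, Proc. Amer. Math. Soc. 7 (1956), 35--48.

\bibitem{Aus} M. Auslander, Functors and morphisms determined by objects, in: Representation Theory of Algebras, Lecture Notes in Pure and Appl. Math. 37, Dekker, 1978, 1--244.

\bibitem{ARS} M. Auslander, I. Reiten, S. Smal\o, Representation Theory of Artin Algebras, Cambridge University Press, 1995.

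\bibitem{Ben} O. Benoist, Stein spaces and Stein algebras, arXiv:2410.05521.

\bibitem{Dro} Yu.~A. Drozd, Representations of commutative algebras, Funct. Anal. Appl. 6 (1972), 286--288.

\bibitem{For} O. Forster, Zur Theorie der Steinschen Algebren und Moduln, Math. Z. 97 (1967), 376--405.

\bibitem{GR} H. Grauert, R. Remmert, Theory of Stein Spaces, Springer, 1979.

\bibitem{Gre} L. Gregory, Dimensions on lattice ordered abelian groups and model theory of modules over Pr\"ufer domains, arXiv:2202.08339.

\bibitem{HPR} D. Happel, U. Preiser, C.~M. Ringel, Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules, in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 280--294.

\bibitem{Kra} H. Krause, Generic modules over Artin algebras, Proc. London Math. Soc. 76 (1998), 276--306.

\bibitem{LPPT} S. L'Innocente, F. Point, G. Puninski, C. Toffalori, The Ziegler spectrum of the ring of entire complex valued functions, J. Symbolic Logic 84 (2019), no.~1; arXiv:1703.01752.

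\bibitem{LP} I. Los, G. Puninski, The Ziegler spectrum of the D-infinity plane singularity, arXiv:1612.00002.

\bibitem{Mat} H. Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.

\bibitem{Pre} M. Prest, Purity, Spectra and Localisation, Cambridge University Press, 2009.

\bibitem{PP} M. Prest, G. Puninski, One-directed indecomposable pure injective modules over string algebras, Colloq. Math. 101 (2004), 89--112.

\bibitem{Pun} G. Puninski, The Ziegler spectrum and Ringel's quilt of the A-infinity plane singularity, arXiv:1606.02085.

\bibitem{PT} G. Puninski, C. Toffalori, Some model theory of modules over B\'ezout domains. The width, J. Pure Appl. Algebra 219 (2015), 807--829.

\bibitem{Zie} M. Ziegler, Model theory of modules, Ann. Pure Appl. Logic 26 (1984), 149--213.

\end{thebibliography}

\end{document}
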